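\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[A short proof of the continuum limit for DNLS with memory]
{A short proof of the continuum limit for discrete NLS with memory effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Grande's continuum limit for a discrete
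nonlinear Schr\"odinger equation on $h\Z$ with long-range interactions and a
Caputo derivative in time. We place the solutions in the usual Bourgain space of
an equation without memory, and we recover the derivatives lost to the memory
from the regularity in time of the nonlinear term. A single contraction in
$L^2_{t,x}$ then constructs the discrete and continuous solutions and controls
their difference. The argument applies to all data in $H^r(\R)$ with $r>1/2$,
and gives convergence in $H^{1/2}(\R)$ at a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Schr\"odinger equations on a lattice $h\Z$ in which all sites interact with one
another serve as models for transport along molecular chains. If the interaction
decays like $|x-y|^{-1-\alpha}$ with $1<\alpha<2$, the dynamics for small $h$
should be described by a fractional NLS equation on the line. Kirkpatrick,
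Lenzmann and Staffilani \cite{KLS} proved this in a weak topology, and Hong and
Yang \cite{HY} obtained strong convergence in $L^2$ with a rate.

Grande \cite{G2} proved a continuum limit for a model with memory, in which
$i\pa_t$ is replaced by Naber's operator $i^\beta\pa_t^\beta$ \cite{Naber}. Two
difficulties meet in this problem. The Duhamel operator loses
$\alpha/\beta-\alpha$ derivatives, and the smoothing effect which recovers them
on the line \cite{G1} fails on the lattice, where the group velocity vanishes at
the highest frequency. For this reason the model includes the two-grid filter of
Ignat and Zuazua \cite{IZ}. The proof in \cite{G2} builds on the continuous
theory of \cite{G1}. It splits the Mittag-Leffler propagators according to their
asymptotic expansions, estimates them in four space-time norms, compares the
discrete and continuous propagators in each of these norms, and concludes with a
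bootstrap. Related continuous equations with memory are studied in
\cite{HDZ,YZ,GS}, but we know of no other proof of this continuum limit.

Our proof rests on three observations.
\begin{enumerate}
\item After a Laplace transform in time, the memory changes the size of the
resolvent only by an explicit weight. The solutions therefore belong to an
ordinary Bourgain space, and the Mittag-Leffler functions need not be split.
\item The lost derivatives can be paid for with less than half a derivative
\emph{in time} of the nonlinear term. Such regularity is preserved by the
lattice operators and by sharp time cutoffs. It follows from a pointwise
inequality for increments, without any fractional Leibniz rule.
\item With the nonlinear term as the unknown, the equation is a contraction in
$L^2_{t,x}$, uniformly in $h$. Thus the two linear flows have to be compared
only in $L^2$, and no bootstrap is required.
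\end{enumerate}

The tools behind these steps are classical. Pairing a smoothing estimate with a
maximal function estimate is the method of Kenig, Ponce and Vega
\cite{KPV1,KPV2}, which Grande brought to this problem. We use the spaces of
Bourgain \cite{Bourgain} with the standard transference argument
\cite[Lemma~2.9]{Tao}; Hong, Kwak and Yang \cite{HKY} combined these with
smoothing and maximal estimates on a lattice. Reading the smoothing effect as a
gain of regularity in time is customary for boundary value problems, see
\cite{CK}. Spending derivatives on the inflection point of a lattice dispersion
relation follows \cite{HY}, and contracting a ball in a weaker metric follows
Kato \cite{Kato}. The last step is a stability and consistency argument in the
manner of Lax and Richtmyer \cite{LR}.

\subsection{Statement of results}

Let $p\geq 3$ and $F(z)=\pm|z|^{p-1}z$. Throughout the paper
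\begin{equation}\label{eq:param}
1<\alpha<2,\qquad \frac12<\beta<1,\qquad \frac1\alpha+\frac1\beta<2,
\qquad \sigma:=\frac\alpha\beta .
\end{equation}
The model of \cite{G2} is
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
i^\beta\pa_t^\beta u_h=(-\Delta_h)^{\frac\alpha2}u_h+\Pi_hR_hF(u_h),
\qquad (t,x)\in[0,T]\times h\Z,\\[2pt]
u_h|_{t=0}=\Pi_hf_{2h}.
\end{array}\right.
\end{equation}
Here $\pa_t^\beta u(t)=\Gamma(1-\beta)^{-1}\int_0^t(t-t')^{-\beta}\pa_{t'}u(t')\,dt'$
is the Caputo derivative, and
\[
(-\Delta_h)^{\frac\alpha2}v(x)=c_\alpha h\sum_{y\in h\Z\setminus\{x\}}
\frac{v(x)-v(y)}{|x-y|^{1+\alpha}},\qquad
c_\alpha^{-1}=\int_\R\frac{1-\cos y}{|y|^{1+\alpha}}\,dy,
\]
with the sign and normalization of \cite[(2.1) and Remark~2.5]{G2}. The datum is
built from a function $f$ on $\R$ by taking cell averages:
\[
f_h(x)=S_hf(x):=\frac1h\int_x^{x+h}f(y)\,dy,\qquad x\in h\Z .
\]
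The operator $R_h$ restricts a function from $h\Z$ to $2h\Z$, and $\Pi_h$ extends
a function from $2h\Z$ to $h\Z$ by linear interpolation. We write $p_hv$ for the
piecewise linear interpolant on $\R$ of a function $v$ on $h\Z$.

We regard the limiting problem
\begin{equation}\label{eq:limit}
i^\beta\pa_t^\beta u=(-\Delta)^{\frac\alpha2}u+F(u)\quad\text{on }[0,T]\times\R,
\qquad u|_{t=0}=f,
\end{equation}
as the case $h=0$ of \eqref{eq:model}, with $\Pi_0=R_0=I$, $f_0=f$ and $u_0=u$.
As in \cite{G1,G2}, a solution means a solution of the associated integral
equation, which is \eqref{eq:integral} below. We first construct the solutions
on a common time interval.

\begin{thm}\label{thm:lwp}
Assume \eqref{eq:param}, and let $p\geq3$ and $r>\frac12$. There is
$\rho\in(\frac12,1)$ with the following property. For every $A>0$ there is
$T\in(0,1]$ such that, whenever $\norm{f}_{H^r(\R)}\leq A$ and $0\leq h\leq1$,
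problem \eqref{eq:model} has a solution $u_h\in C([0,T],H^\rho_h)$ with
\[
\norm{u_h}_{L^\infty_TH^\rho_h}+\norm{u_h}_{L^4_xL^\infty_T}\lesssim A .
\]
It is the only solution in $L^{2(p-1)}_xL^\infty_T\cap L^\infty_xL^2_T$.
\end{thm}

\begin{thm}[Continuum limit]\label{thm:limit}
In the setting of Theorem~\ref{thm:lwp}, let $0\leq s<\rho$. There are
$\kappa,C>0$, depending only on $\alpha,\beta,p,r,s$ and $A$, such that
\[
\sup_{0\leq t\leq T}\norm{p_hu_h(t)-u(t)}_{H^s(\R)}\leq Ch^\kappa,
\qquad 0<h\leq1 .
\]
\end{thm}

\begin{rk}
These statements contain the continuum limit \cite[Theorem~1.4]{G2}. That
theorem concerns odd $p\geq3$, the exponent $s=\frac12-\frac1{2(p-1)}$, and data
in $H^{\widetilde s}$, where
$\widetilde s=\max\{s+\sigma-\alpha+,\frac12+\}<1$. Since
$s<\frac12<\widetilde s$, it suffices to take $r=\widetilde s$. Our uniqueness
class contains the solution classes of \cite{G1,G2}, so the solutions are the
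same. The conditions $r>s+\sigma-\alpha$ and $s+\sigma-\alpha<1$ turn out to be
unnecessary.
\end{rk}

\begin{rk}
The well-posedness statement \cite[Theorem~1.1]{G2} also covers data below
$H^{1/2}$. Such data do not occur in the continuum limit, and we make no claim
about them. No result of \cite{G1,G2} is used in our proofs.
\end{rk}

\subsection{Outline}

Section~\ref{sec:linear} describes the dispersion relation and the resolvent.
Section~\ref{sec:lwp} contains the space-time estimates and the proof of
Theorem~\ref{thm:lwp}, for all $h\in[0,1]$ at once. Theorem~\ref{thm:limit} is
proved in Section~\ref{sec:limit}.

\subsection{Notation}

The constants implicit in $\lesssim$ and $\sim$ may depend on
$\alpha,\beta,p,r$, but never on $h$ or $T$. We set
$\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $q(\nabla)$ is the Fourier multiplier
with symbol $q(\xi)$. Complex powers take their principal values. In a mixed
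norm, $L^q_T$ refers to $t\in[0,T]$ and $L^q_t$ to $t\in\R$, and the norm on the
right is taken first.

We may assume $r\leq1$. By \eqref{eq:param} we can fix $\eps\in(0,\frac12)$ such
that $\rho:=\frac12+\eps$ and $\theta:=\frac12-\eps$ satisfy
\begin{equation}\label{eq:rho}
\rho\Big(\frac1\alpha+\frac1\beta\Big)\leq1,\qquad \rho+\sigma\eps\leq r .
\end{equation}
Note also that \eqref{eq:param} gives $\sigma<2\alpha-1$. Hence $1<\sigma<3$ and
$0<\sigma-\alpha<1$.

\section{The linear equation}\label{sec:linear}

\subsection{Definitions on the lattice}

For $h>0$ let $X_h=h\Z$, with $h$ times the counting measure, and let
$B_h=[-\pi/h,\pi/h]$. For $h=0$ let $X_0=B_0=\R$. Norms in $x$ are taken over
$X_h$, and we write $L^2_h=L^2(X_h)$. Define
\[
\widehat v(\xi)=\int_{X_h}e^{-ix\xi}v(x)\,dx,\qquad
\norm{v}_{H^s_h}^2=\frac1{2\pi}\int_{B_h}\langle\xi\rangle^{2s}
|\widehat v(\xi)|^2\,d\xi .
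\]
Fourier inversion and Cauchy--Schwarz give
$\norm{v}_{L^\infty_x}\lesssim\norm{v}_{H^\rho_h}$. For $h>0$ we also have
$\norm{v}_{H^1_h}\sim\norm{v}_{L^2_h}+\norm{D_h^+v}_{L^2_h}$, where
$D_h^+v=(v(\cdot+h)-v)/h$.

The symbol of $(-\Delta_h)^{\alpha/2}$ is $a_0(\xi)=|\xi|^\alpha$ for $h=0$, and
for $h>0$ it is
\[
a_h(\xi)=h^{-\alpha}w(h\xi),\qquad
w(\xi)=c_\alpha\sum_{n\neq0}\frac{1-\cos n\xi}{|n|^{1+\alpha}} .
\]
The relevant dispersion relation is the even function $\phi_h=a_h^{1/\beta}$. We
put $B_h^+=B_h\cap(0,\infty)$.

\begin{lem}\label{lem:phase}
Let $0\leq h\leq1$.
\begin{enumerate}[(i)]
\item For all $\xi\in\R$ we have
$\big|a_h(\xi)-|\xi|^\alpha\big|\lesssim h^{2-\alpha}\xi^2$.
\item On $B_h^+$ we have $\phi_h(\xi)\sim\xi^\sigma$ and
$\phi_h'(\xi)\sim\xi^{\sigma-1}\cos(h\xi/2)$.
\item $B_h^+$ is a union of at most four intervals. On each of them $\phi_h'$ is
monotone, and $|\phi_h^{(k)}(\xi)|\gtrsim\xi^{\sigma-k}$ holds throughout, either
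with $k=2$ or with $k=3$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $h=0$ is immediate, and by scaling we may take $h=1$. Let $\Theta$ be
the fourth distributional derivative of
$|\xi|^\alpha=c_\alpha\int_\R(1-\cos y\xi)|y|^{-1-\alpha}\,dy$. In the sense of
distributions,
\[
\Theta=-c_\alpha\int_\R|y|^{3-\alpha}e^{iy\xi}\,dy,\qquad
w^{(4)}=-c_\alpha\sum_{n\in\Z}|n|^{3-\alpha}e^{in\xi}.
\]
Away from the origin, $\Theta=\alpha(\alpha-1)(2-\alpha)(3-\alpha)|\xi|^{\alpha-4}$
is positive and integrable at infinity. Its periodization therefore converges,
and a comparison of Fourier coefficients gives
\[
w^{(4)}=\sum_{j\in\Z}\Theta(\cdot+2\pi j).
\]
We draw two consequences. First, $w-|\xi|^\alpha$ is smooth on $(-2\pi,2\pi)$.
It is even and vanishes at $0$, and $w$ is bounded, so (i) follows.

Second, $w^{(4)}>0$ on $(0,2\pi)$. The symmetry $w(2\pi-\xi)=w(\xi)$ gives
$w'(\pi)=w'''(\pi)=0$, so $w'''<0$ on $(0,\pi)$. Thus $w'$ is strictly concave on
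$[0,\pi]$ and vanishes at both endpoints. It follows that $w'>0$ on $(0,\pi)$ and
$w''(\pi)<0$. Together with the behavior at $0$, this yields $w\sim\xi^\alpha$
and $w'\sim\xi^{\alpha-1}(\pi-\xi)$ on $(0,\pi]$, which proves (ii).

For (iii), write $\phi_1''=\beta^{-1}w^{1/\beta-2}Q$, where
\[
Q=ww''+\Big(\frac1\beta-1\Big)(w')^2,\qquad
Q'=ww'''+\Big(\frac2\beta-1\Big)w'w''.
\]
Near $0$ we have $Q\sim\xi^{2\alpha-2}$, so $\phi_1''\sim\xi^{\sigma-2}$, whereas
$Q(\pi)<0$. At a zero of $Q$ in $(0,\pi)$ we must have $w''<0$, and hence $Q'<0$.
Consequently $\phi_1''$ has exactly one zero $\xi_1$ in $(0,\pi]$, and this zero
is simple. Cut $(0,\pi]$ at $\xi_1$ and at $\xi_1\pm\delta$, with $\delta$ small.
Then take $k=3$ on the two inner intervals and $k=2$ on the two outer ones.
\end{proof}

\subsection{The linear flow}

Let $E_{\beta,\gamma}(z)=\sum_{j\geq0}z^j/\Gamma(\beta j+\gamma)$. For $a\geq0$,
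the solution of the scalar problem $i^\beta\pa_t^\beta y=ay+g$, $y(0)=y_0$, is
$y=\ell_ay_0+n_a*g$. Here the convolution is taken over $[0,t]$, and
\[
\ell_a(t)=E_{\beta,1}(i^{-\beta}t^\beta a),\qquad
n_a(t)=i^{-\beta}t^{\beta-1}E_{\beta,\beta}(i^{-\beta}t^\beta a).
\]
We quote one fact about these functions: for $\gamma\in\{\beta,1\}$ and
$\arg z=-\beta\pi/2$ one has
$|E_{\beta,\gamma}(z)|\lesssim(1+|z|)^{(1-\gamma)/\beta}$, see
\cite[Theorem~1.5]{Podlubny}. It gives
\begin{equation}\label{eq:ML}
|\ell_a(t)|\lesssim1,\qquad |n_a(t)|\lesssim t^{\beta-1}+a^{\frac1\beta-1}.
\end{equation}
In particular $n_a\in L^2(0,1)$, because $\beta>\frac12$.

Extend functions of $t\geq0$ by zero, and write
$\widetilde y(\zeta)=\int_\R e^{it\zeta}y(t)\,dt$. Then
\begin{equation}\label{eq:laplace}
\widetilde{\ell_a}(\zeta)=\frac{i\zeta^{\beta-1}}{\zeta^\beta-a},\qquad
\widetilde{n_a}(\zeta)=\frac1{\zeta^\beta-a},\qquad \im\zeta>0 .
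\end{equation}
For large $\im\zeta$ this follows by integrating the series term by term, and it
extends to $\im\zeta>0$ by \eqref{eq:ML} and analyticity. Thus $y$ is
characterized by $(\zeta^\beta-a)\widetilde y=i\zeta^{\beta-1}y_0+\widetilde g$.
If $z=\ell_bz_0+n_b*G$ solves a second such problem, subtraction gives
\begin{equation}\label{eq:difference}
y-z=\ell_a\,(y_0-z_0)+n_a*\big(g-G+(a-b)z\big).
\end{equation}

For $\psi\in L^2_h$ and $g\in L^2_{t,x}$ supported in $0\leq t\leq1$, define
$\cL_h(\psi,g)$ for $t\geq0$ by
\[
\widehat{\cL_h(\psi,g)}(\cdot,\xi)
=\ell_{a_h(\xi)}\,\widehat\psi(\xi)+n_{a_h(\xi)}*\widehat g(\cdot,\xi).
\]
By \eqref{eq:ML}, this is a continuous function of $t$ with values in
$H^{-1}_h$. The integral equation associated to \eqref{eq:model} reads
\begin{equation}\label{eq:integral}
u_h=U_h\big[\one_{[0,T]}F(u_h)\big]\quad\text{on }[0,T],\qquad\text{where}\quad
U_h[g]:=\cL_h(\Pi_hf_{2h},\Pi_hR_hg).
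\end{equation}
For a function $V(t,x)$, we let $\widetilde V(\zeta,\xi)$ denote the transform in
both variables. If $V$ vanishes for $t<0$, then $\widetilde V(\tau+i\lambda,\xi)$
is the space-time Fourier transform of $e^{-\lambda t}V$.

The link with the equation without memory is the following elementary fact. For
$0<\gamma<1$,
\begin{equation}\label{eq:power}
|\zeta^\gamma-\phi^\gamma|\sim_\gamma|\zeta-\phi|\,(|\zeta|+\phi)^{\gamma-1},
\qquad \im\zeta>0,\quad \phi\geq0 .
\end{equation}
By homogeneity it suffices to check this on the compact set where
$|\zeta|+\phi=1$, $\im\zeta\geq0$ and $\phi\geq0$. On this set the quotient
$(\zeta^\gamma-\phi^\gamma)/(\zeta-\phi)$ is continuous once it is given the
value $\gamma\phi^{\gamma-1}$ at $\zeta=\phi=\frac12$. It never vanishes, since
$\zeta\mapsto\zeta^\gamma$ is injective on the closed upper half-plane.

\subsection{The filter}

For $h>0$ let $M_hv=\frac12(v+v(\cdot+h))$. Let $J_h$ extend a function $v$ from
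$2h\Z$ to $h\Z$ by the rule $J_hv(x)=J_hv(x+h)=v(x)$, $x\in2h\Z$. Set
$M_0=J_0=I$. Then $\Pi_h=M_hJ_h$, and $M_h$ is the Fourier multiplier with symbol
$m_h(\xi)=\frac12(1+e^{ih\xi})$. In particular
\begin{equation}\label{eq:factor}
U_h[g]=M_h\,\cL_h(J_hf_{2h},J_hR_hg),\qquad
|m_h(\xi)|=\cos(h\xi/2)\ \text{ on }B_h .
\end{equation}
Moreover,
\begin{equation}\label{eq:data}
\norm{J_hR_hg}_{L^2_h}\leq\sqrt2\,\norm{g}_{L^2_h},\qquad
\norm{J_hf_{2h}}_{H^r_h}\lesssim\norm{f}_{H^r(\R)} .
\end{equation}
The first bound is clear. The second holds with $0$ in place of $r$ by Jensen's
inequality. It holds with $1$ in place of $r$ because the nonzero values of
$D_h^+J_hf_{2h}$ are values of $S_{2h}[(f(\cdot+2h)-f)/h]$. The general case
follows by interpolation.

The next lemma compares the resolvent with the weight of the Bourgain space
associated to $\phi_h$. It also shows what the filter is needed for.

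\begin{lem}\label{lem:weight}
Let $0\leq h\leq1$ and $\im\zeta\geq1$. For $\xi\in B_h$ put
$W=W(\zeta,\xi)=\langle\xi\rangle^\rho|\zeta-\phi_h(\xi)|^\rho$. Then
\begin{gather}
\frac{W}{|\zeta^\beta-a_h(\xi)|}\lesssim|\zeta|^\theta,\label{eq:resolvent}\\
\int_{B_h}\frac{|m_h(\xi)|^2}{W^2}\,d\xi\lesssim\frac1{|\zeta|}.\label{eq:trace}
\end{gather}
\end{lem}

\begin{proof}
Write $\phi=\phi_h(\xi)$ and $\Lambda=|\zeta|+\phi$. Both $|\zeta|$ and
$|\zeta-\phi|$ are at least $1$, so $1\leq\Lambda\leq3|\zeta|\,|\zeta-\phi|$. By
Lemma~\ref{lem:phase}(ii), $\langle\xi\rangle\lesssim\Lambda^{1/\sigma}$. The
first condition in \eqref{eq:rho} says precisely that
$\rho/\sigma+1-\beta\leq\theta$. Hence \eqref{eq:power} gives
\[
\frac{W}{|\zeta^\beta-\phi^\beta|}
\lesssim\frac{\Lambda^{\rho/\sigma+1-\beta}}{|\zeta-\phi|^{1-\rho}}
\leq\Big(\frac{\Lambda}{|\zeta-\phi|}\Big)^\theta\lesssim|\zeta|^\theta .
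\]

In \eqref{eq:trace} we may restrict to $\xi>0$. Since $2\rho>1$, the region where
$|\zeta-\phi|\geq|\zeta|/2$ contributes
$O(|\zeta|^{-2\rho})=O(|\zeta|^{-1})$. In the remaining region
$\phi\geq|\zeta|/2$, and Lemma~\ref{lem:phase}(ii) gives
\[
\frac{|m_h(\xi)|^2}{\langle\xi\rangle^{2\rho}}\leq\frac{|m_h(\xi)|}{\xi}
\sim\frac{\phi_h'(\xi)}{\phi_h(\xi)}\lesssim\frac{\phi_h'(\xi)}{|\zeta|}.
\]
Taking $\phi$ as the variable of integration, we bound this part by
$C|\zeta|^{-1}\int_\R|\zeta-\phi|^{-2\rho}\,d\phi\lesssim|\zeta|^{-1}$.
\end{proof}

\section{Local theory of the discrete and continuous models}\label{sec:lwp}

In this section $0\leq h\leq1$. We write $H^\theta_tL^2_x$ for
$H^\theta(\R;L^2_h)$. Plancherel's theorem in $t$ and Fourier inversion in $x$
give
\begin{equation}\label{eq:plancherel}
\norm{V}_{L^\infty_xL^2_t}\lesssim\|\widetilde V\|_{L^2_\tau L^1_\xi}.
\end{equation}

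\begin{prop}[Smoothing effect]\label{prop:smoothing}
Let $g_1,g_2\in L^2_{t,x}$ be supported in $0\leq t\leq1$. For $\lambda\geq1$,
\[
\norm{e^{-\lambda t}\big(U_h[g_1]-U_h[g_2]\big)}_{L^\infty_xL^2_t}
\lesssim\lambda^{-\eps}\norm{e^{-\lambda t}(g_1-g_2)}_{L^2_{t,x}} .
\]
\end{prop}

\begin{proof}
Let $G=J_hR_h(g_1-g_2)$ and $\zeta=\tau+i\lambda$. By \eqref{eq:laplace} and
\eqref{eq:factor}, the function on the left has Fourier transform
$m_h\widetilde G(\zeta,\xi)/(\zeta^\beta-a_h)$. By Cauchy--Schwarz and
Lemma~\ref{lem:weight}, its $L^1_\xi$ norm is at most
$C|\zeta|^{\theta-1/2}\|\widetilde G(\zeta,\cdot)\|_{L^2_\xi}$. Since
$|\zeta|^{\theta-1/2}\leq\lambda^{-\eps}$, the claim follows from
\eqref{eq:plancherel} and \eqref{eq:data}.
\end{proof}

The only oscillatory integral in the paper appears in the next estimate, which
involves no memory. We use van der Corput's lemma
\cite[Chapter~VIII, Proposition~2]{Stein}: if $\Phi$ is real and smooth with
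$|\Phi^{(k)}|\geq\omega>0$ on an interval $I$, and if either $k\geq2$, or $k=1$
and $\Phi'$ is monotone, then $|\int_Ie^{i\Phi}|\leq C_k\omega^{-1/k}$.

\begin{prop}[Maximal function]\label{prop:maximal}
For $\psi\in H^\rho_h$,
\[
\Big\|\sup_{0\leq t\leq1}\big|e^{-it\phi_h(\nabla)}\psi\big|\Big\|_{L^4_x}
\lesssim\norm{\psi}_{H^\rho_h}.
\]
\end{prop}

\begin{proof}
By symmetry we consider only positive frequencies. Let $I_1=(0,1]$ and
$I_N=(N/2,N]\cap B_h$ for $N=2,4,8,\dots$, and let $P_N=\one_{I_N}(\nabla)$. The
kernel of $e^{-it\phi_h(\nabla)}P_N$ is
\[
K_N(t,x)=\frac1{2\pi}\int_{I_N}e^{i(x\xi-t\phi_h(\xi))}\,d\xi .
\]

\textbf{Step 1: Decay of the kernel.} Fix $C_0$ such that
$2|\phi_h'|\leq C_0N^{\sigma-1}$ on $I_N$ for all $N$ and $h$. Let $|t|\leq1$,
and split $I_N$ into at most four intervals as in Lemma~\ref{lem:phase}(iii).
There are three cases.
\begin{itemize}
\item If $|x|\leq C_0$, we use the trivial bound $|K_N|\leq N$.
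\item If $|x|>C_0$ and $|x|\geq C_0|t|N^{\sigma-1}$, then
$|x-t\phi_h'|\geq|x|/2$. The case $k=1$ of van der Corput's lemma gives
$|K_N|\lesssim|x|^{-1}$.
\item If $C_0<|x|<C_0|t|N^{\sigma-1}$, then $N\geq2$ and
$|t|N^\sigma>N|x|/C_0>(|x|/C_0)^{\sigma/(\sigma-1)}>1$. The cases $k=2,3$ give
\[
|K_N|\lesssim\max_{k=2,3}\big(|t|N^{\sigma-k}\big)^{-1/k}
=N\big(|t|N^\sigma\big)^{-1/3}\lesssim N|x|^{-\frac{\sigma}{3(\sigma-1)}} .
\]
\end{itemize}
The last exponent $\frac{\sigma}{3(\sigma-1)}$ exceeds $\frac12$ because
$\sigma<3$. Thus $K_N^*(x):=\sup_{|t|\leq1}|K_N(t,x)|$ satisfies
$\norm{K_N^*}_{L^2_h}\lesssim N$.

\textbf{Step 2: Duality.} Given $G$ on $[0,1]\times X_h$, set
$G^*(x)=\int_0^1|G(t,x)|\,dt$. Expanding the square and using Young's inequality
on $X_h$, we find
\[
\Big\|\int_0^1e^{it\phi_h(\nabla)}P_NG(t)\,dt\Big\|_{L^2_h}^2
\leq\int_{X_h}(K_N^**G^*)\,G^*\,dx\lesssim N\norm{G^*}_{L^{4/3}_x}^2 .
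\]
By duality, the maximal function of $P_N\psi$ has $L^4_x$ norm at most
$CN^{1/2}\norm{P_N\psi}_{L^2_h}\lesssim N^{-\eps}\norm{\psi}_{H^\rho_h}$. It
remains to sum over $N$.
\end{proof}

\begin{rk}
On the line, a quarter of a derivative suffices for this estimate, globally in
time \cite{KPV1}. The lattice analogue is stated in \cite[Proposition~3.6]{G2},
but in $L^4_x$ it is ruled out by the inflection point $\xi_1$. Indeed, take
$h=1$ and $\widehat\psi=\one_{[\xi_1-\delta,\xi_1+\delta]}$. For integers
$0\leq x\leq c\delta^{-3}$ with $c$ small, and for $t=x/\phi_1'(\xi_1)$, the
phase varies by $O(c)$ on the support of $\widehat\psi$. Hence
$|e^{-it\phi_1(\nabla)}\psi(x)|\gtrsim\delta$. The $L^4_xL^\infty_t$ norm is then
at least of order $\delta^{1/4}$, while the Sobolev norms of $\psi$ are of order
$\delta^{1/2}$. This is why we work on a bounded time interval and use the third
derivative of the phase.
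\end{rk}

We can now estimate the full linear problem.

\begin{prop}\label{prop:linear}
Let $f\in H^r(\R)$, and let $g\in H^\theta_tL^2_x$ be supported in
$0\leq t\leq1$. Then $U_h[g]\in C([0,1],H^\rho_h)$. For $0<T\leq1$ and
$\delta>0$, the function $v=\one_{[0,T]}(t)\,U_h[g]$ satisfies
\[
\norm{v}_{L^\infty_tH^\rho_h}+\norm{v}_{L^4_xL^\infty_t}
+\delta^{-\frac12}\norm{v(\cdot+\delta,\cdot)-v}_{L^\infty_xL^2_t}
\lesssim\norm{f}_{H^r}+\norm{g}_{H^\theta_tL^2_x}.
\]
\end{prop}

\begin{proof}
We normalize the right-hand side to be $1$. Put $\psi=J_hf_{2h}$ and
$G=J_hR_hg$, and define
\[
V(t)=e^{-t}\cL_h(\psi,G)(t)\quad(t\geq0),\qquad
V(t)=e^{t}e^{-it\phi_h(\nabla)}\psi\quad(t<0).
\]
By \eqref{eq:factor}, $U_h[g]=e^tM_hV$ for $t\geq0$. Throughout the proof
$\zeta=\tau+i$ and $\phi=\phi_h(\xi)$.

\textbf{Step 1: The Bourgain norm.} We claim that
\begin{equation}\label{eq:bourgain}
\|W(\zeta,\xi)\widetilde V(\tau,\xi)\|_{L^2_{\tau,\xi}}\lesssim1 .
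\end{equation}
The function $e^{-|t|}e^{-it\phi}$ has transform $2|\zeta-\phi|^{-2}$, to which
the half-line $t\geq0$ contributes $i/(\zeta-\phi)$. So \eqref{eq:laplace} gives
\[
\widetilde V(\tau,\xi)=\frac{\widetilde G(\zeta,\xi)}{\zeta^\beta-\phi^\beta}
+\frac{2\widehat\psi(\xi)}{|\zeta-\phi|^2}+i\,\mathcal E\,\widehat\psi(\xi),
\]
where
\[
\mathcal E=\frac{\zeta^{\beta-1}}{\zeta^\beta-\phi^\beta}-\frac1{\zeta-\phi}
=\frac{\phi^\beta\zeta^{\beta-1}(\zeta^{1-\beta}-\phi^{1-\beta})}
{(\zeta^\beta-\phi^\beta)(\zeta-\phi)} .
\]
By \eqref{eq:resolvent}, the first term contributes at most
$C\|e^{-t}G\|_{H^\theta_tL^2_x}$. This is $O(1)$ by \eqref{eq:data}, because
$e^{-t}$ agrees with a test function on $[0,1]$. The second term contributes at
most $C\norm{\psi}_{H^\rho_h}\lesssim1$. For the third, two applications of
\eqref{eq:power} give
$|\mathcal E|\sim\phi^\beta|\zeta|^{\beta-1}(|\zeta|+\phi)^{1-2\beta}|\zeta-\phi|^{-1}$.
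Therefore, for $\phi>0$,
\[
\int_\R|\zeta-\phi|^{2\rho}|\mathcal E|^2\,d\tau
\lesssim\phi^{2\beta}\int_\R|\tau-\phi|^{2\rho-2}|\tau|^{2\beta-2}
(|\tau|+\phi)^{2-4\beta}\,d\tau=C\phi^{2\eps}.
\]
We could replace $\zeta$ by $\tau$ since all three exponents are negative. The
last integral converges because $\frac12<\rho,\beta<1$, and its value follows by
scaling. The third term thus contributes at most
$C\norm{\psi}_{H^{\rho+\sigma\eps}_h}$, which is $O(1)$ by \eqref{eq:rho} and
\eqref{eq:data}. This proves \eqref{eq:bourgain}.

\textbf{Step 2: The first two norms.} Define $V_\nu$ by
$\widehat{V_\nu}(\xi)=\widetilde V(\nu+\phi_h(\xi),\xi)$. Fourier inversion,
Cauchy--Schwarz in $\nu$ and \eqref{eq:bourgain} give
\[
V(t)=\frac1{2\pi}\int_\R e^{-it\nu}e^{-it\phi_h(\nabla)}V_\nu\,d\nu,\qquad
\int_\R\norm{V_\nu}_{H^\rho_h}\,d\nu\lesssim1 .
\]
Hence $V$ is continuous and $O(1)$ in $H^\rho_h$ for all $t\in\R$. By Minkowski's
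inequality and Proposition~\ref{prop:maximal}, it is also $O(1)$ in
$L^4_xL^\infty_T$. These properties pass to $M_hV$, as $M_h$ is an average of
translations.

\textbf{Step 3: Increments in time.} By Cauchy--Schwarz in $\xi$,
\eqref{eq:trace} and \eqref{eq:bourgain},
\[
\big\||\zeta|^{1/2}m_h\widetilde V\big\|_{L^2_\tau L^1_\xi}\lesssim1 .
\]
Since $|e^{-i\delta\tau}-1|\lesssim\delta^{1/2}|\zeta|^{1/2}$, it follows from
\eqref{eq:plancherel} that
$\norm{M_hV(\cdot+\delta,\cdot)-M_hV}_{L^\infty_xL^2_t}\lesssim\delta^{1/2}$.
Finally, $v=\chi M_hV$ with $\chi(t)=e^t\one_{[0,T]}(t)$. Both factors are
bounded, and $\norm{\chi(\cdot+\delta)-\chi}_{L^2_t}\lesssim\delta^{1/2}$. So the
increments of $v$ obey the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lwp}]
We start from the pointwise inequality
\begin{equation}\label{eq:F}
|F(z_1)-F(z_2)|\lesssim(|z_1|+|z_2|)^{p-1}|z_1-z_2| .
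\end{equation}
Together with H\"older's inequality it gives, for $\lambda\geq0$,
\begin{equation}\label{eq:holder}
\norm{e^{-\lambda t}\big(F(v_1)-F(v_2)\big)}_{L^2_{t,x}}
\lesssim\max_{j=1,2}\norm{v_j}_{L^{2(p-1)}_xL^\infty_t}^{p-1}
\norm{e^{-\lambda t}(v_1-v_2)}_{L^\infty_xL^2_t}.
\end{equation}
Consider the set and the map
\[
\cB_h=\big\{g:\ g=0\text{ for }t\notin[0,T],\ \norm{g}_{H^\theta_tL^2_x}\leq A\big\},
\qquad \Psi_h(g)=\one_{[0,T]}F(U_h[g]).
\]
By Fatou's lemma, $\cB_h$ is closed in $L^2_{t,x}$.

\textbf{Step 1: Invariance.} Let $g\in\cB_h$ and $v=\one_{[0,T]}U_h[g]$, so that
$\Psi_h(g)=F(v)$. By Proposition~\ref{prop:linear}, $v$ has norm $O(A)$ in
$L^\infty_tL^2_x$, in $L^4_xL^\infty_t$ and in $L^\infty_{t,x}$. Hence
$\norm{F(v)}_{L^2_{t,x}}\lesssim T^{1/2}A^p$. Since $2(p-1)\geq4$, we also have
\begin{equation}\label{eq:maxp}
\norm{v}_{L^{2(p-1)}_xL^\infty_t}\lesssim A .
\end{equation}
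Applying \eqref{eq:holder} with $\lambda=0$ to $v$ and its translate in time, and
using Proposition~\ref{prop:linear} again, we obtain
\[
\norm{F(v)(\cdot+\delta,\cdot)-F(v)}_{L^2_{t,x}}^2\lesssim A^{2p}\min\{\delta,T\}.
\]
The description of $H^\theta$ by increments now gives
\[
\norm{\Psi_h(g)}_{H^\theta_tL^2_x}^2
\lesssim A^{2p}\Big(T+\int_0^\infty\frac{\min\{\delta,T\}}{\delta^{1+2\theta}}\,d\delta\Big)
\lesssim T^{2\eps}A^{2p}.
\]

\textbf{Step 2: Contraction.} Let $g_1,g_2\in\cB_h$. Combine \eqref{eq:holder},
\eqref{eq:maxp} and Proposition~\ref{prop:smoothing} with $\lambda=1/T$. As
$e^{-t/T}\sim1$ on $[0,T]$, we get
\[
\norm{\Psi_h(g_1)-\Psi_h(g_2)}_{L^2_{t,x}}
\lesssim T^\eps A^{p-1}\norm{g_1-g_2}_{L^2_{t,x}} .
\]
Choose $T\leq1$ with $T^\eps A^{p-1}$ sufficiently small, independently of $h$.
Then $\Psi_h$ maps $\cB_h$ into itself, with Lipschitz constant at most $\frac12$
in $L^2_{t,x}$. Let $g_h$ be its fixed point. The function $u_h=U_h[g_h]$ solves
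\eqref{eq:integral}, and Proposition~\ref{prop:linear} gives the stated bounds.
It lies in the uniqueness class by \eqref{eq:maxp} and because it is bounded.

\textbf{Step 3: Uniqueness.} Let $v_1,v_2$ be two solutions in this class,
extended by zero outside $[0,T]$. By \eqref{eq:holder}, $F(v_j)\in L^2_{t,x}$.
Proposition~\ref{prop:smoothing} and \eqref{eq:holder} give
\[
\norm{e^{-\lambda t}(v_1-v_2)}_{L^\infty_xL^2_t}
\leq C(v_1,v_2)\,\lambda^{-\eps}\norm{e^{-\lambda t}(v_1-v_2)}_{L^\infty_xL^2_t}
\]
for all $\lambda\geq1$. Taking $\lambda$ large, we conclude that $v_1=v_2$.
\end{proof}

\section{Continuum limit}\label{sec:limit}

\subsection{General strategy}

From now on $0<h\leq1$, and implicit constants may also depend on $A$. Let
$g=\one_{[0,T]}F(u)$ be the fixed point of $\Psi_0$. The averaging operator $S_h$
acts only in $x$ and has norm at most $1$ from $L^2(\R)$ to $L^2_h$, so
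$S_hg\in\cB_h$. We will show that $S_hg$ is almost a fixed point of $\Psi_h$.
Since $\Psi_h$ is a contraction, $S_hg$ must then be close to $g_h$.

\subsection{Interpolation}

For a function $v$ on $h\Z$, let $v^\flat$ be the step function equal to $v(x)$
on $[x,x+h)$, $x\in h\Z$. Note that $S_hv^\flat=v$.

\begin{lem}\label{lem:interp}
Let $v\in L^2_h$ and $\psi\in L^2(\R)$.
\begin{enumerate}[(i)]
\item We have
$\widehat{p_hv}(\xi)=\big(\frac{\sin(h\xi/2)}{h\xi/2}\big)^2\,\widehat v(\xi)$ on
$\R$, and $\norm{p_hv}_{H^s}\lesssim\norm{v}_{H^s_h}$ for $0\leq s\leq1$.
\item We have $\|p_hv-v^\flat\|_{L^2}\lesssim h^{1/2}\norm{v}_{H^{1/2}_h}$.
\item If $P$ is either $p_h\Pi_hS_{2h}$ or $p_h\Pi_hR_hS_h$, then
\[
\norm{P\psi-\psi}_{L^2}\lesssim\sup_{|y|\leq4h}\norm{\psi(\cdot+y)-\psi}_{L^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The formula in (i) follows by writing $p_hv$ as a sum of translated hat
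functions. The bound is clear for $s=0$. It holds for $s=1$ because
$(p_hv)'=(D_h^+v)^\flat$, and in general by interpolation. For (ii), use
$|p_hv-v^\flat|\leq|v(\cdot+h)-v|^\flat$ and $|e^{ih\xi}-1|\lesssim|h\xi|^{1/2}$.
For (iii), note that $p_h\Pi_h=p_{2h}$. Thus $P\psi(x)$ is a convex combination
of averages of $\psi$ over subintervals of $[x-4h,x+4h]$ of length at least $h$.
It follows that
\[
|P\psi(x)-\psi(x)|\leq\frac1h\int_{|y|\leq4h}|\psi(x+y)-\psi(x)|\,dy,
\]
and we conclude by Minkowski's inequality.
\end{proof}

\subsection{Comparison estimate}

Set $\mu=\min\{\frac12,2-\alpha\}$. We make no attempt to optimize the exponents
below.

\begin{prop}\label{prop:compare}
Let $G\in\cB_h$ and $\eta=h^\mu+\norm{G-S_hg}_{L^2_{t,x}}$. Then
\[
\sup_{0\leq t\leq T}\norm{p_hU_h[G](t)-u(t)}_{L^2(\R)}\lesssim\eta^{1/7}.
\]
\end{prop}

\begin{proof}
Put $v=p_hU_h[G]$. By Proposition~\ref{prop:linear} and
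Lemma~\ref{lem:interp}(i), both $u$ and $v$ are $O(1)$ in $C([0,T],H^\rho(\R))$.
We may therefore assume $\eta\leq1$. For the same reason, if $K\geq1$, the
frequencies $|\xi|>K$ contribute $O(K^{-1/2})$ to $\norm{v(t)-u(t)}_{L^2}$.

To treat the low frequencies, set
\[
e_0=f-p_h\Pi_hf_{2h},\qquad e_1=g-p_h\Pi_hR_hG .
\]
The $H^{1/2}$ bounds show that translating $f$ or $u(t)$ by $y$ changes it by
$O(|y|^{1/2})$ in $L^2$. The same is true of $g(t)$, by \eqref{eq:F} and the
boundedness of $u$. Using Lemma~\ref{lem:interp}(iii) and the uniform $L^2$
boundedness of $p_h\Pi_hR_h$, we find
\[
\norm{e_0}_{L^2}+\norm{e_1}_{L^2_{t,x}}
\lesssim h^{1/2}+\norm{G-S_hg}_{L^2_{t,x}}\leq\eta .
\]
By Lemma~\ref{lem:interp}(i) and the periodicity of $a_h$, for almost every
$\xi\in\R$ the function $\widehat v(\cdot,\xi)$ solves the scalar problem with
parameter $a_h(\xi)$. Its datum and source are the Fourier transforms of
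$p_h\Pi_hf_{2h}$ and $p_h\Pi_hR_hG$. Hence \eqref{eq:difference}, with
$a=|\xi|^\alpha$, gives
\[
\widehat u-\widehat v=\ell_a\,\widehat{e_0}
+n_a*\big(\widehat{e_1}+(a-a_h(\xi))\,\widehat v\big).
\]
For $|\xi|\leq K$, \eqref{eq:ML} and Lemma~\ref{lem:phase}(i) yield
\[
|\ell_a|\lesssim1,\qquad
\norm{n_a}_{L^2(0,1)}\lesssim K^{\sigma-\alpha}\leq K,\qquad
|a-a_h(\xi)|\lesssim K^2\eta .
\]
By Cauchy--Schwarz in time and Plancherel in space, these frequencies contribute
$O(K^3\eta)$. The choice $K=\eta^{-2/7}$ completes the proof.
\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $v=U_h[S_hg]$. On $[0,T]$ we have
\[
\Psi_h(S_hg)-S_hg=F(v)-S_hF(u)=S_h\big(F(v^\flat)-F(u)\big).
\]
By Proposition~\ref{prop:linear}, $v$ is $O(1)$ in $H^\rho_h$, so $v^\flat$ and
$u$ are uniformly bounded. We apply \eqref{eq:F}, Lemma~\ref{lem:interp}(ii), and
Proposition~\ref{prop:compare} with $G=S_hg$, and obtain
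\[
\norm{\Psi_h(S_hg)-S_hg}_{L^2_{t,x}}
\lesssim\|v^\flat-p_hv\|_{L^\infty_TL^2_x}+\norm{p_hv-u}_{L^\infty_TL^2_x}
\lesssim h^{\mu/7}.
\]
Since $g_h=\Psi_h(g_h)$ and $\Psi_h$ has Lipschitz constant at most $\frac12$,
\[
\norm{g_h-S_hg}_{L^2_{t,x}}\leq2\norm{\Psi_h(S_hg)-S_hg}_{L^2_{t,x}}
\lesssim h^{\mu/7}.
\]
A second application of Proposition~\ref{prop:compare}, now with $G=g_h$, gives
\[
\sup_{0\leq t\leq T}\norm{p_hu_h(t)-u(t)}_{L^2(\R)}\lesssim h^{\mu/49}.
\]
By Theorem~\ref{thm:lwp} and Lemma~\ref{lem:interp}(i), the difference
$p_hu_h-u$ is $O(1)$ in $C([0,T],H^\rho(\R))$. Interpolating between these two
bounds proves the theorem, with $\kappa=\frac{\mu}{49}\big(1-\frac s\rho\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice
subsets and applications to nonlinear evolution equations.~I}, Geom. Funct. Anal.
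\textbf{3} (1993), 107--156.

\bibitem{CK}
J.~Colliander and C.~Kenig, \emph{The generalized Korteweg--de Vries equation on
the half line}, Comm. Partial Differential Equations \textbf{27} (2002),
2187--2266.

\bibitem{GS}
N.~Garofalo and G.~Staffilani, \emph{Fully fractional Schr\"odinger equations
with memory: well-posedness via extension}, arXiv:2609.01826.

\bibitem{G1}
R.~Grande, \emph{Space-time fractional nonlinear Schr\"odinger equation}, SIAM J.
Math. Anal. \textbf{51} (2019), 4172--4212.

\bibitem{G2}
R.~Grande, \emph{Continuum limit for discrete NLS with memory effect}, J.
Nonlinear Model. Anal. \textbf{7} (2025), 1642--1682. Statements are numbered as
in arXiv:1910.05681.

\bibitem{HDZ}
M.~He, N.~Deng and L.~Zhang, \emph{On well-posedness of the space-time fractional
nonlinear Schr\"odinger equation}, arXiv:2311.16636.

\bibitem{HKY}
Y.~Hong, C.~Kwak and C.~Yang, \emph{Korteweg--de Vries limit for the
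Fermi--Pasta--Ulam system}, arXiv:1912.11992.

\bibitem{HY}
Y.~Hong and C.~Yang, \emph{Strong convergence for discrete nonlinear
Schr\"odinger equations in the continuum limit}, SIAM J. Math. Anal. \textbf{51}
(2019), 1297--1320.

\bibitem{IZ}
L.~Ignat and E.~Zuazua, \emph{Numerical dispersive schemes for the nonlinear
Schr\"odinger equation}, SIAM J. Numer. Anal. \textbf{47} (2009), 1366--1390.

\bibitem{Kato}
T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KPV1}
C.~Kenig, G.~Ponce and L.~Vega, \emph{Oscillatory integrals and regularity of
dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KPV2}
C.~Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and scattering results for
the generalized Korteweg--de Vries equation via the contraction principle}, Comm.
Pure Appl. Math. \textbf{46} (1993), 527--620.

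\bibitem{KLS}
K.~Kirkpatrick, E.~Lenzmann and G.~Staffilani, \emph{On the continuum limit for
discrete NLS with long-range lattice interactions}, Comm. Math. Phys.
\textbf{317} (2013), 563--591.

\bibitem{LR}
P.~Lax and R.~Richtmyer, \emph{Survey of the stability of linear finite
difference equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 267--293.

\bibitem{Naber}
M.~Naber, \emph{Time fractional Schr\"odinger equation}, J. Math. Phys.
\textbf{45} (2004), 3339--3352.

\bibitem{Podlubny}
I.~Podlubny, \emph{Fractional differential equations}, Academic Press, 1999.

\bibitem{Stein}
E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Tao}
T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS
Regional Conference Series in Mathematics 106, American Mathematical Society,
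2006.

\bibitem{YZ}
Y.~Z.~Yang and Y.~Zhou, \emph{On the well-posedness of time-space fractional
Schr\"odinger equation on $\R^d$}, arXiv:2507.04433.

\end{thebibliography}

\end{document}
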